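\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Common model geometries]{Common model geometries for Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Baumslag--Solitar groups up to the equivalence relation generated by acting geometrically on a common proper space, and we determine those whose finite index subgroups are all action rigid. We show that arbitrarily many pairwise incommensurable Baumslag--Solitar groups can virtually share one Cayley graph. We also answer two questions of Forester on lattices in Baumslag--Solitar complexes.
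\end{abstract}

\maketitle

\section{Introduction}

This paper asks when two of the Baumslag--Solitar groups
\[BS(m,n)=\langle\, x,t\mid tx^mt^{-1}=x^n\,\rangle\]
have the same geometry. A \emph{model geometry} for a finitely generated group is a proper geodesic metric space on which it acts properly and cocompactly by isometries. We write $\Gamma\approx\Gamma'$ if there is a finite chain of groups from $\Gamma$ to $\Gamma'$ in which any two consecutive terms have a model geometry in common. Groups that are \emph{virtually isomorphic}, meaning commensurable up to finite kernels, are related by $\approx$. Groups related by $\approx$ are quasi-isometric.

The two classifications on either side of $\approx$ are known, and they are far apart. The quasi-isometry classification is due to Farb and Mosher \cite{FM1,FM2} and Whyte \cite{Wh}: all the groups with $1<m<n$ lie in a single class. The commensurability classification is due to Casals-Ruiz, Kazachkov and Zakharov \cite{CRKZ}: two distinct groups with $1<m<n$ are commensurable only when their ratios $n/m$ are the same integer. (For measure equivalence, see \cite{GPTTW}.) Our main result locates $\approx$ between these two.

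\begin{theorem}\label{main}
Let $m,n,m',n'$ be non-zero integers.
\begin{enumerate}
\item\label{m1} If $\gcd(m,n)=1$ or $\abs m=\abs n$, then every group $\Gamma\approx BS(m,n)$ is virtually isomorphic to $BS(m,n)$.
\item\label{m2} If neither $(m,n)$ nor $(m',n')$ is as in \textup{(\ref{m1})}, then $BS(m,n)\approx BS(m',n')$ if and only if $\abs{n/m}^r=\abs{n'/m'}^s$ for some non-zero integers $r,s$.
\end{enumerate}
\end{theorem}

Part (\ref{m1}) follows from known quasi-isometric rigidity theorems when the group is solvable or $\abs m=\abs n$. Its new content concerns groups such as $BS(2,3)$, which are not quasi-isometrically rigid.

A group is \emph{action rigid} if it is virtually isomorphic to every group with which it shares a model geometry; see \cite{SW,MSSW}.

\begin{corollary}\label{rigidcor}
All finite index subgroups of $BS(m,n)$ are action rigid if and only if $\gcd(m,n)=1$ or $\abs m=\abs n$.
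\end{corollary}

The closest earlier work is that of Forester \cite{For}. He found incommensurable uniform lattices in the automorphism group of a combinatorial model $X_{m,n}$ for $BS(m,n)$, and showed in particular that $BS(k,k^2)$ and $BS(k^2,k^4)$ both act virtually on $X_{k,k^2}$; see also \cite{DK}. Verma \cite{Ver} then proved that $\Aut(X_{m,n})$ has incommensurable torsion-free lattices exactly when $mn/\gcd(m,n)^2$ has a prime factor not exceeding $\gcd(m,n)$. These results treat one model at a time, and the answer changes when all models are allowed. For example, $X_{6,10}$ has a single class of torsion-free lattices, although $BS(6,10)\approx BS(9,15)$.

Part (\ref{m2}) is a special case of a theorem on generalized Baumslag--Solitar (GBS) groups. Call a finitely generated non-elementary GBS group \emph{flexible} if some finite index subgroup has a labeled graph containing a loop with both labels equal to $1$. Let $M(\Gamma)<\Q_{>0}$ be the group of absolute values of moduli of $\Gamma$.

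\begin{theorem}\label{flexthm}
Two flexible GBS groups satisfy $\Gamma\approx\Gamma'$ if and only if $M(\Gamma)$ and $M(\Gamma')$ are commensurable subgroups of $\Q_{>0}$. In that case there is a chain of GBS groups between them in which any two consecutive terms act freely and cocompactly on a common locally finite $2$--complex.
\end{theorem}

In many cases a single space is enough, and it may be taken to be a Cayley graph.

\begin{theorem}\label{cayleythm}
Let $a<b$ be coprime positive integers and let $K\geq 3$. There is a locally finite graph which, for every $k$ with $3\leq k\leq K$, is a Cayley graph of a finite index subgroup of $BS(ka,kb)$.
\end{theorem}

When $a>1$ these groups are pairwise incommensurable by \cite{CRKZ}. The first instance is the pair $BS(6,9)$, $BS(8,12)$. We do not determine exactly which of the pairs in Theorem \ref{main}(\ref{m2}) act virtually on a single space; see Section \ref{questions}.

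Finally, Forester asked whether $\Aut(X_{m,n})$ has non-uniform lattices, and whether it has uniform lattices that are not virtually torsion-free \cite[\S9]{For}.

\begin{theorem}\label{latticethm}
Let $m,n\geq1$ and $k=\gcd(m,n)$.
\begin{enumerate}
\item\label{l1} $\Aut(X_{m,n})$ has a non-uniform lattice if and only if $k>1$.
\item\label{l2} If $\gcd(k,mn/k^2)>1$ then $\Aut(X_{m,n})$ has a uniform lattice with no torsion-free subgroup of finite index.
\end{enumerate}
\end{theorem}

\subsection*{Methods}
Our models are trees of lines in which the strips occur with prescribed multiplicities. They are defined in Section \ref{complexes}, together with a criterion for acting on them that extends the one in \cite[\S4]{For}.

Section \ref{invariant} contains the obstructions. By work of Mosher, Sageev and Whyte \cite{MSW}, the isometry group of any model geometry for a non-elementary GBS group acts on a locally finite tree. A comparison of covolumes, in the manner of Bass and Kulkarni \cite{BK}, shows that the modular homomorphisms of all uniform lattices come from this one action. In the coprime case a divisibility argument then leaves only one possibility for the lattice.

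The main construction is in Section \ref{examples}. A loop labeled $(1,1)$ can be unwound in a finite cover, and this multiplies the edges at its vertex. With enough multiplicity available, the labels near that vertex can be changed without changing the complex. We use this first to place such a loop at every vertex, and then to erase all information except the moduli. Theorems \ref{cayleythm} and \ref{latticethm} are proved in Sections \ref{cayley} and \ref{further}.

\section{Preliminaries}

\subsection{Labeled graphs}
Each oriented edge $e$ of a graph $A$ has a reverse $\ov e$, an initial vertex $\partial_0e$ and a terminal vertex $\partial_1e$. The set of edges with initial vertex $v$ is $E_0(v)$, and we call its elements the \emph{half-edges} at $v$. A \emph{labeling} is a function $\lambda\colon E(A)\to\N=\{1,2,\dots\}$. A finite connected labeled graph defines a graph of infinite cyclic groups, in which the group of $e$ includes into that of $\partial_0e$ by multiplication by $\lambda(e)$. Its fundamental group is the GBS group $\pi(A,\lambda)$. General GBS groups also allow negative labels, but these disappear in a subgroup of index at most $2$; see \cite[\S3]{For}. In particular $BS(m,n)$ is commensurable with $BS(\abs m,\abs n)$.

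An edge is \emph{flat} if both of its labels are $1$. A connected finite covering graph of $A$, with the lifted labels, defines a finite index subgroup of $\pi(A,\lambda)$.

If $e$ is not a loop and $\lambda(e)=1$, one may \emph{collapse} $e$, multiplying the labels of the other half-edges at $\partial_0e$ by $\lambda(\ov e)$. This does not change the group, and neither does the inverse move, called an \emph{expansion}.

\begin{lemma}\label{parallel}
Two parallel edges, both with labels $(i,j)$, may be replaced by a path of two edges with labels $(i,1)$ and $(1,j)$ having a flat loop at its middle vertex. The group is unchanged.
\end{lemma}

\begin{proof}
Expand at each end so that the two edges become flat, and collapse one of them.
\end{proof}

\subsection{The modular homomorphism}
Let $\C$ be the class of groups acting cocompactly, without inversions and with two-ended stabilizers, on a locally finite tree with infinitely many ends. It contains the finitely generated non-elementary GBS groups.

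Let $\Gamma\in\C$ and let $x$ be an elliptic element of infinite order. Each $\gamma\in\Gamma$ satisfies a relation $\gamma x^i\gamma^{-1}=x^j$ with $i,j\neq0$, and $q(\gamma)=j/i$ defines the \emph{modular homomorphism}. It depends neither on $x$ nor on the tree, because an infinite cyclic subgroup is elliptic exactly when it is commensurated. If $q$ is positive then all stabilizers are finite-by-$\Z$. For any edge path from a vertex $v$ to $\gamma v$ one has
\begin{equation}\label{modulus}
\abs{q(\gamma)}=\prod_e\frac{[\Gamma_{\partial_0e}:\Gamma_e]}{[\Gamma_{\partial_1e}:\Gamma_e]},
\end{equation}
the product being over the edges of the path. We put $M(\Gamma)=\abs{q(\Gamma)}$. For $\pi(A,\lambda)$, the map $q$ factors through $H_1(A)$, and a cycle has \emph{modulus} $\prod_e\lambda(e)/\lambda(\ov e)$.

\subsection{Necks}
Let $a\neq b$ be coprime positive integers. A \emph{neck of type $b/a$} is a vertex whose half-edges are divided into two non-empty \emph{sides}, with all labels equal to $a$ on one side and to $b$ on the other. We do not distinguish type $b/a$ from type $a/b$. A \emph{looped neck} is defined in the same way, except that it also carries one flat loop, which belongs to neither side.

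Suppose that a labeled graph $A$ has a specified set of necks, looped or not, and that all labels at the remaining vertices are $1$. The \emph{split graph} $A^\flat$ is formed by deleting the loops of the looped necks and separating each neck into two vertices, one for each side. We call $A$ a \emph{necked graph} if $A^\flat$ is connected.

\begin{lemma}\label{neck}
The group of a necked graph $A$ is determined by the Euler characteristic $\chi(A)$ and the numbers of looped and of unlooped necks of each type.
\end{lemma}

\begin{proof}
At each neck perform two expansions, moving each side to a new vertex. The graph now contains a copy of $A^\flat$ made of flat edges. Collapse a maximal tree in this copy. What remains is a central vertex carrying some flat loops, to which every neck is joined by two edges, with label $1$ at the central vertex. The number of flat loops is determined by the given data, since the moves preserve $\chi$.
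\end{proof}

We call the graph obtained in this proof the \emph{standard form} of $A$.

\begin{lemma}\label{bsneck}
Let $k\geq2$. Then $BS(ka,kb)$ is flexible. If $A$ is a necked graph with $N\geq 1$ necks, all unlooped and of type $b/a$, and $\chi(A)=-(k-1)N$, then the group of $A$ is isomorphic to a finite index subgroup of $BS(ka,kb)$.
\end{lemma}

\begin{proof}
The kernel of the map to $\Z/k$ given by $x\mapsto1$, $t\mapsto0$ has a labeled graph with one vertex and $k$ loops, each labeled $(a,b)$. This is a necked graph with one neck, and its standard form has $k-1\geq1$ flat loops. Unwinding one of these loops $N$ times gives a covering graph which is necked, has $N$ necks, and has Euler characteristic $-(k-1)N$. Now use Lemma \ref{neck}.
\end{proof}

\section{The $2$--complexes $X(B,\mu,\kappa)$}\label{complexes}

\subsection{Combinatorial description}
Let $(B,\mu)$ be a finite connected labeled graph, and let $\kappa\colon E(B)\to\N$ be a second function, the \emph{multiplicity}. We allow $\kappa(\eps)\neq\kappa(\ov\eps)$.

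A \emph{line} is an oriented copy of $\R$ with vertex set $\Z$. A \emph{strip} is a copy of $\R\times[0,1]$, cut into $2$--cells by the edges $\{i\}\times[0,1]$, $i\in\Z$. Lines have types in $V(B)$, and the two sides of a strip have types $\eps,\ov\eps\in E(B)$. A side of type $\eps$ is glued to a line of type $\partial_0\eps$ by a map $x\mapsto o+\mu(\eps)x$ with $o\in\Z$. We say that it is attached along the coset $o+\mu(\eps)\Z$.

The complex $X(B,\mu,\kappa)$ is a union of lines and strips whose incidence graph is a tree, subject to the following rule. For every line of type $v$, every $\eps\in E_0(v)$ and every coset of $\mu(\eps)\Z$, exactly $\kappa(\eps)$ sides of type $\eps$ are attached along that coset.

This rule determines the complex up to isomorphism. Indeed, a translation between lines of the same type in two such complexes extends over the adjacent strips, once these are matched by type and coset. It then induces translations on the next lines, and one continues outward along the tree.

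If $m=ka$ and $n=kb$ with $k=\gcd(m,n)$, then Forester's complex $X_{m,n}$ is the case where $B$ is a single loop, $\mu(\eps)=b$, $\mu(\ov\eps)=a$, and $\kappa\equiv k$ \cite[\S4]{For}.

\subsection{Group actions}

\begin{proposition}\label{action}
Let $\Gamma$ be the fundamental group of a graph of groups over a connected graph $A$, possibly infinite, and let $f\colon A\to B$ be a graph morphism. For each vertex or edge $x$ of $A$ let $\tau_x\colon\Gamma_x\to\Z$ be a non-zero homomorphism with finite kernel, such that $\tau_e=\tau_{\ov e}$ and $\tau_{\partial_0e}|_{\Gamma_e}=\mu(f(e))\,\tau_e$. Suppose there are integers $o(e)$ such that, for every $v\in V(A)$ and $\eps\in E_0(f(v))$, the map
\[\bigsqcup_{e\in E_0(v),\ f(e)=\eps}\Gamma_v/\Gamma_e\ \longrightarrow\ \Z/\mu(\eps),\qquad \gamma\Gamma_e\mapsto o(e)+\tau_v(\gamma)\]
has all fibers of size $\kappa(\eps)$. Then $\Gamma$ acts on $X(B,\mu,\kappa)$, preserving types. The cell stabilizers are the conjugates of the groups $\ker\tau_x$, and the quotient is a graph of circles over $A$ in which the circle over $x$ has length $[\Z:\tau_x(\Gamma_x)]$.
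\end{proposition}

\begin{proof}
Let $\Gamma_x$ act on $\R$ by the translations $\tau_x$. The maps $y\mapsto o(e)+\mu(f(e))y$ are equivariant for the inclusions $\Gamma_e\to\Gamma_{\partial_0e}$. They therefore define a tree of lines and strips over the Bass--Serre tree, on which $\Gamma$ acts with the stated stabilizers and quotient. The strips meeting the line stabilized by $\Gamma_v$ correspond to the cosets $\gamma\Gamma_e$, and the strip $\gamma\Gamma_e$ is attached along $o(e)+\tau_v(\gamma)+\mu(f(e))\Z$. So the hypothesis is the rule defining $X(B,\mu,\kappa)$.
\end{proof}

A \emph{length function} on $A$ is a map $\ell\colon V(A)\sqcup E(A)\to\N$ with $\ell(e)=\ell(\ov e)$.

\begin{corollary}\label{criterion}
Let $(A,\lambda)$ be a finite connected labeled graph with a morphism $f\colon A\to B$ and a length function $\ell$. Assume that
\begin{enumerate}
\item\label{c1} $\ell(\partial_0e)\lambda(e)=\ell(e)\mu(f(e))$ for every $e\in E(A)$;
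\item\label{c2} for every $v\in V(A)$ and $\eps\in E_0(f(v))$, the half-edges at $v$ over $\eps$ have equal labels with sum $\kappa(\eps)\mu(\eps)$, and their number is divisible by $\gcd(\ell(v),\mu(\eps))$.
\end{enumerate}
Then $\pi(A,\lambda)$ acts freely and cocompactly on $X(B,\mu,\kappa)$, preserving types, with $\ell(v)$ orbits of vertices over each $v\in V(A)$.
\end{corollary}

\begin{proof}
Let $\tau_x$ be multiplication by $\ell(x)$. Fix $v$ and $\eps$, and put $g=\gcd(\ell(v),\mu(\eps))$. Each set $\Gamma_v/\Gamma_e$ maps onto the coset $o(e)+g\Z$ in $\Z/\mu(\eps)$, with fibers of equal size. Choose the integers $o(e)$ to take each of the values $0,\dots,g-1$ equally often. Then all fibers of the combined map have the same size, which is $\kappa(\eps)$ by (\ref{c2}).
\end{proof}

\section{An invariant of model geometries}\label{invariant}

\subsection{The action on a tree}
Let $\Gamma\in\C$ act on its tree $T_0$ with a vertex stabilizer $V$. We use two published results.

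\begin{enumerate}
\item[(A)] Every $(L,C)$--quasi-isometry of $\Gamma$ takes each left coset of $V$ to within Hausdorff distance $R$ of a left coset of $V$, where $R$ depends only on $\Gamma$, $V$, $L$ and $C$. See \cite{Wh} and the proof of \cite[Theorem 2]{MSW}, which build on \cite{FM1}.
\item[(B)] Every cobounded quasi-action of a group on a bushy tree of bounded valence is quasi-conjugate to an isometric action on a bushy tree of bounded valence \cite[Theorem 1]{MSW}.
\end{enumerate}
A cocompact locally finite tree with infinitely many ends is bushy. For a general study of model geometries along these lines, see \cite{Mar}.

When a group $G$ acts without inversions on a locally finite tree, let $\Delta(g)$ be the product of the ratios $[G_{\partial_0e}:G_e]/[G_{\partial_1e}:G_e]$ along a path from a vertex $v$ to $gv$. This is a homomorphism $G\to\Q_{>0}$, independent of $v$ and trivial on vertex stabilizers.

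\begin{proposition}\label{envelope}
Suppose that $\Gamma\in\C$ and $\Gamma'$ have a common model geometry $Y$. Then $G=\Isom(Y)$ acts without inversions on a locally finite tree $T$ with infinitely many ends and no leaves, in such a way that $\Gamma$ and $\Gamma'$ act cocompactly with two-ended stabilizers, and $\abs q=\Delta$ on both of them. In particular $\Gamma'\in\C$. Moreover, $M(\Gamma)$ and $M(\Gamma')$ are commensurable.
\end{proposition}

\begin{proof}
The group $G$ is locally compact. Both $\Gamma$ and $\Gamma'$ map with finite kernel onto uniform lattices in $G$, so $G$ is unimodular.

An orbit map $\Gamma\to Y$ turns the action of $G$ on $Y$ into a quasi-action on $\Gamma$. The set $\Gamma/V$ with the Hausdorff metric is quasi-isometric to $T_0$. So by (A) we get a quasi-action of $G$ on $T_0$, which agrees on $\Gamma$ with the given action up to bounded error. By (B) it is quasi-conjugate to an action on a tree $T$. Replace $T$ by the union of its lines, and subdivide to remove inversions.

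There is now a map $Y\to T$ that is coarsely Lipschitz, coarsely surjective and coarsely $G$--equivariant. Hence $\Gamma$ and $\Gamma'$ act cocompactly on $T$. The same subgroups of $\Gamma$ have bounded orbits in $T$ and in $T_0$, and both trees are locally finite. So the $\Gamma$--stabilizers in $T$ are commensurable with $V$.

We claim that stabilizers in $G$ are open. Using the map $Y\to T$, we find a constant $C$ with the following property: for any finite set of vertices of $T$, all elements in some neighborhood of $1\in G$ move these vertices by at most $C$. Let $v$ have valence at least $3$, and choose three vertices at distance greater than $C$ from $v$, in different directions. An automorphism moving each of them by at most $C$ fixes their median $v$. Thus $G_v$ is open. The claim follows, since every vertex and edge lies between two vertices of valence at least $3$.

A uniform lattice meets an open subgroup in a uniform lattice. So for each vertex or edge $x$, the images of $\Gamma_x$ and $\Gamma'_x$ are uniform lattices in $G_x$. In particular $\Gamma'_x$ is two-ended.

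Let $\Lambda$ be $\Gamma$ or $\Gamma'$. Fix a Haar measure on $G$, and let $c(x)$ be the covolume of the image of $\Lambda_x$ in $G_x$. By unimodularity $c$ is $\Lambda$--invariant. For $v=\partial_0e$, computing the covolume of $\Lambda_e$ in $G_v$ in two ways gives
\[c(v)\,[\Lambda_v:\Lambda_e]=c(e)\,[G_v:G_e].\]
When this is substituted into \eqref{modulus} the values of $c$ cancel, and so $\abs q=\Delta$ on $\Lambda$. Finally, $G=G_vF\Lambda$ for a finite set $F$, so $M(\Lambda)$ has finite index in $\Delta(G)$.
\end{proof}

\begin{corollary}\label{invcor}
If $\Gamma\in\C$ and $\Gamma\approx\Gamma'$, then $\Gamma'\in\C$ and the groups $M(\Gamma)$, $M(\Gamma')$ are commensurable. \qed
\end{corollary}

\subsection{The coprime case}
Label each edge $e$ of a quotient graph $G\backslash T$ by the index $[G_{\partial_0e}:G_e]$. A \emph{coprime cycle} is a labeled graph homeomorphic to a circle in which the product $\beta$ of the labels of the forward edges is coprime to the product $\alpha$ of the labels of the backward edges.

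\begin{lemma}\label{cycle}
Let $G$ act on a locally finite tree $T$ with infinitely many ends, and suppose that $G\backslash T$ is a coprime cycle. Let $\Lambda\to G$ be a homomorphism such that $\Lambda$ acts cocompactly with two-ended stabilizers and $q=\Delta$ on $\Lambda$. Then $\Lambda$ has a finite normal subgroup $F$ such that $\Lambda/F$ is the GBS group of a finite covering graph of $G\backslash T$.
\end{lemma}

\begin{proof}
Since $q$ is positive, each stabilizer $\Lambda_x$ has a finite normal subgroup $F_x$ with quotient $\Z$. For $v=\partial_0e$ let $t(e)$ be the index of the image of $\Lambda_e$ in $\Lambda_v/F_v$. Then
\begin{equation}\label{ineq}
t(e)\ \leq\ t(e)\,[F_v:F_e]\ =\ [\Lambda_v:\Lambda_e]\ \leq\ [G_v:G_e].
\end{equation}
Every vertex of the finite graph $\Lambda\backslash T$ has a forward edge leaving it, so there is a cycle of forward edges. Say that it winds $r$ times around $G\backslash T$. The orders of the groups $F_x$ cancel around this cycle, so the equation $q=\Delta$ gives
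\[\prod_e t(e)\Big/\prod_e t(\ov e)=\beta^r/\alpha^r.\]
Thus $\beta^r$ divides $\prod_e t(e)$, which is at most $\beta^r$ by \eqref{ineq}. It follows that $\prod_e t(e)=\beta^r$ and $\prod_e t(\ov e)=\alpha^r$. Hence equality holds throughout \eqref{ineq} for the edges of the cycle and for their reverses.

In particular the vertices of the cycle meet no other edges of $\Lambda\backslash T$, so the cycle is the whole graph. Also $F_v=F_e$ for all incident pairs in $T$, so all the groups $F_x$ equal one normal subgroup $F$. The quotient $\Lambda/F$ is a GBS group with labels $\pm t(e)$, and the signs may be taken positive because $q$ is positive.
\end{proof}

\begin{proposition}\label{coprime}
Let $a,b\geq2$ be coprime. If $\Gamma$ is virtually isomorphic to $BS(a,b)$ and shares a model geometry with $\Gamma'$, then $\Gamma'$ is virtually isomorphic to $BS(a,b)$.
\end{proposition}

\begin{proof}
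After passing to finite index subgroups, we may assume that $q$ is positive on $\Gamma'$, and that $\Gamma$ has a finite normal subgroup $F$ with $H=\Gamma/F$ of finite index in $BS(a,b)$. Apply Lemma \ref{cycle} to the standard tree of $BS(a,b)$. It shows that $H$ is the group of a cycle $Z$ in which every edge is labeled $(b,a)$. Neither of the two labels at a vertex divides the other, so $Z$ is strongly slide-free. By the rigidity theorem of \cite[Theorem 1.2]{For02}, $Z$ is the only reduced labeled graph for $H$, up to signs.

Let $G$ and $T$ be as in Proposition \ref{envelope}. The action of $\Gamma$ on $T$ is cocompact and $T$ has no leaves, so the action is minimal and $F$ acts trivially. Then $H\backslash T$ is a labeled graph for $H$, so it collapses to $Z$. By minimality, none of the intermediate graphs has a vertex of valence one with label $\pm1$.

Consider an expansion at a vertex of a coprime cycle. If the two half-edges at that vertex stay together, then the new edge ends at a vertex of valence one. Its label there is $\pm1$ or a common divisor of the two old labels, hence is $\pm1$. This is excluded. If the two half-edges are separated, then we again have a cycle, with the same products $\alpha$ and $\beta$. By induction, $H\backslash T$ is a coprime cycle.

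The map $H\backslash T\to G\backslash T$ is locally surjective, so all vertices of $G\backslash T$ have valence at most $2$. This graph is not a tree, because $\Delta$ is non-trivial. So it is a cycle, and the map is a covering. Thus $H_v$ and $G_v$ have the same orbits of edges at every vertex $v$, and the covering preserves labels. Hence $G\backslash T$ is a coprime cycle. By Lemma \ref{cycle}, both $\Gamma$ and $\Gamma'$ are virtually isomorphic to its GBS group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m1})]
If $\gcd(m,n)=1$ and $\abs m,\abs n\geq2$, apply Proposition \ref{coprime} along the chain. If exactly one of $\abs m,\abs n$ is $1$, then every finitely generated group quasi-isometric to $BS(m,n)$ is virtually isomorphic to it \cite{FM2}. The same holds when $\abs m=\abs n=1$, since the group is then virtually $\Z^2$.

Suppose that $\abs m=\abs n>1$. By Corollary \ref{invcor}, $\Gamma\in\C$ and $M(\Gamma)$ is trivial. As $\Gamma$ is finitely generated, it has an elliptic infinite cyclic normal subgroup, and the quotient is virtually free. So $\Gamma$ is virtually the product of $\Z$ with a non-abelian free group of finite rank. The same is true of $BS(m,n)$, and all such products are commensurable.
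\end{proof}

\section{The main examples}\label{examples}

In this section, $\Gamma\sim\Gamma'$ means that there is a chain of GBS groups as in the last sentence of Theorem \ref{flexthm}. This implies $\Gamma\approx\Gamma'$, and it holds for commensurable GBS groups.

\subsection{Changing the labels}
Let $(A,\lambda)$ be a finite connected labeled graph, and let $S$ be a non-empty set of vertices, each with a chosen flat loop. The edges other than the chosen loops are called \emph{ordinary}.

\begin{lemma}\label{relabel}
Let $\mu$ be a second labeling of $A$ for which the chosen loops are flat. Let $\ell$ be a length function such that $\ell(v)=1$ for all vertices $v\notin S$ and
\[\ell(\partial_0e)\lambda(e)=\ell(e)\mu(e)\quad\text{for all }e\in E(A).\]
Let $N$ be a common multiple of the numbers $\ell(v)$, $v\in V(A)$. Let $A'$ be a graph over $A$, with labels lifted from $\mu$, which has
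\begin{itemize}
\item $\ell(v)$ vertices over each $v\in S$, each with one loop over the chosen loop;
\item $N$ vertices over each $v\notin S$;
\item $N\ell(e)$ edges over each ordinary edge $e$, with equally many of them starting at each vertex over $\partial_0e$.
\end{itemize}
Then $\pi(A,\lambda)\sim\pi(A'',\mu)$ for every component $A''$ of $A'$.
\end{lemma}

\begin{proof}
Let $\kappa=1$ on the chosen loops. For an ordinary half-edge $e$ at $v$, let $\kappa(e)=N\ell(e)/\ell(v)$ if $v\in S$, and $\kappa(e)=\ell(e)$ otherwise. Put $X=X(A,\mu,\kappa)$.

Each vertex of $A''$ over $\partial_0e$ has $\kappa(e)$ half-edges over $e$, all labeled $\mu(e)$. By Corollary \ref{criterion}, with all lengths equal to $1$, the group $\pi(A'',\mu)$ acts freely and cocompactly on $X$.

Now take the $N$--fold cyclic cover of $(A,\lambda)$ in which the chosen loops map to $1\in\Z/N$ and the ordinary edges map to $0$. Collapse all but one of the edges over each chosen loop. The resulting graph has one vertex, with its flat loop, over each $v\in S$. It has $N$ copies of every other vertex and of every ordinary edge. Give it the lengths lifted from $\ell$.

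Condition (\ref{c1}) of Corollary \ref{criterion} holds by hypothesis, and condition (\ref{c2}) is clear for the chosen loops. Let $e$ be an ordinary half-edge at $v$. If $v\in S$, the vertex over $v$ has $N$ half-edges over $e$. Their labels sum to $N\lambda(e)=\kappa(e)\mu(e)$, and $\ell(v)$ divides $N$. If $v\notin S$, each vertex over $v$ has one half-edge over $e$. Its label is $\lambda(e)=\kappa(e)\mu(e)$, and $\ell(v)=1$. So a finite index subgroup of $\pi(A,\lambda)$ also acts freely and cocompactly on $X$.
\end{proof}

\subsection{Spreading a flat loop}

\begin{proposition}\label{spread}
If $\Gamma$ is flexible, then $\Gamma\sim\pi(A,\lambda)$ for a labeled graph with a flat loop at every vertex.
\end{proposition}

\begin{proof}
Begin with a labeled graph for a finite index subgroup that has a flat loop. We may assume that the labels are positive, since a flat loop lifts to the double cover used to remove signs. Let $S$ be the set of vertices that carry a flat loop, and choose one such loop at each. We induct on the number of vertices outside $S$.

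Choose an edge $e$ from a vertex $z\notin S$ to a vertex in $S$, and put $D=\lambda(e)$. If $D=1$, collapse $e$. This removes $z$ and preserves the flat loops.

If $D\geq2$, let $\ell=D$ on $S$, on the chosen loops and on $e$, and let $\ell=1$ elsewhere. Define $\mu(h)=\ell(\partial_0h)\lambda(h)/\ell(h)$ for every edge $h$. These are integers, the chosen loops remain flat, and $\mu(e)=1$. Let $A''$ be obtained from $(A,\mu)$ by replacing $e$ with $D$ parallel copies. Lemma \ref{relabel} applies with $N=D$ and with $A'$ the union of $D$ disjoint copies of $A''$. So $\pi(A,\lambda)\sim\pi(A'',\mu)$.

Apply Lemma \ref{parallel} to two of the copies of $e$. The new middle vertex is joined to $z$ by a flat edge, which we collapse. The vertex set is now the same as that of $A$, and $z$ has acquired a flat loop.
\end{proof}

\subsection{The groups $U(Q)$}
Let $Q$ be a finite non-empty subset of $\Q_{>0}-\{1\}$ that is closed under inversion. A \emph{$Q$--graph} is a necked graph in which all necks are looped, the set of types of necks is $Q$, and the split graph is not a tree.

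\begin{lemma}\label{qgraph}
The groups of any two $Q$--graphs are commensurable.
\end{lemma}

\begin{proof}
Let $A$ be a $Q$--graph in standard form, with $n_r$ necks of type $r$. Its central vertex has a flat loop, and $\chi(A)<0$. Define a $D$--fold cover by assigning a $D$--cycle to one flat loop at the central vertex, arbitrary permutations to the loops at the necks, and the identity to all other edges.

Each cycle of the permutation at a neck gives a circle of flat edges, which collapses to a single looped neck. The result is a $Q$--graph, because the lifts of the central vertex lie on one circle of flat edges. Its Euler characteristic is $D\chi(A)$. Its number of necks of type $r$ can be any integer from $n_r$ to $Dn_r$, independently for the different types.

Given two $Q$--graphs $A_1$ and $A_2$, choose large degrees with $D_1\chi(A_1)=D_2\chi(A_2)$, and arrange that the numbers of necks of each type agree. The two subgroups are isomorphic by Lemma \ref{neck}.
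\end{proof}

We write $U(Q)$ for the group of any $Q$--graph.

\begin{proposition}\label{normal}
Suppose that $(A,\lambda)$ has a flat loop at every vertex and a cycle of modulus other than $1$. Choose a maximal tree in $A$. Let $Q$ consist of the moduli other than $1$ of the fundamental cycles, together with their inverses. Then $\pi(A,\lambda)\sim U(Q)$.
\end{proposition}

\begin{proof}
Choose a flat loop at each vertex, and take the double cover that unwinds the chosen loops. It collapses to the graph $A$ with every ordinary edge doubled. By Lemma \ref{parallel} we may replace this by the graph $(A_1,\lambda)$ in which every ordinary edge of $A$ is subdivided and has a flat loop at its midpoint. Every vertex of $A_1$ now has a chosen flat loop.

Define a new labeling $\mu$ of $A_1$ as follows. Suppose $e$ lies outside the maximal tree and its fundamental cycle has modulus $b/a\neq1$, in lowest terms. At the midpoint of $e$, put the label $a$ on the half-edge toward $\partial_0e$ and the label $b$ on the half-edge toward $\partial_1e$. Let all other labels be $1$.

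The labelings $\lambda$ and $\mu$ give every cycle the same modulus. Hence the equations $\ell(\partial_0e)\lambda(e)=\ell(e)\mu(e)$, $\ell(e)=\ell(\ov e)$ have a positive rational solution, which we scale to be integral. Apply Lemma \ref{relabel} with $S=V(A_1)$ and with $N$ divisible by all products $\ell(v)\ell(w)$ of lengths of vertices. We may then construct $A'$ so that, for each ordinary edge $e$, every vertex over $\partial_0e$ is joined to every vertex over $\partial_1e$ by the same positive number of edges over $e$.

The vertices over the relabeled midpoints are looped necks, with set of types $Q$, and all other labels are $1$. The split graph of $(A_1,\mu)$ is connected, since $A_1$ is cut only along edges outside a maximal tree of $A$. Over each of its ordinary edges, the split graph of $A'$ contains a complete bipartite graph, so it too is connected. It contains the loops at the vertices over $V(A)$, so it is not a tree. Thus $A'$ is a $Q$--graph.
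\end{proof}

\begin{lemma}\label{generators}
If $Q$ and $Q'$ generate the same group, then $U(Q)\sim U(Q')$.
\end{lemma}

\begin{proof}
Let $r,s\in Q$ with $rs\neq1$. Form a graph with two vertices $v,w$, a flat loop at each, further loops at $v$ with set of moduli $Q$, and three edges from $v$ to $w$ with ratios $\lambda(e)/\lambda(\ov e)$ equal to $1$, $r$ and $1/s$. Apply Proposition \ref{normal} twice, using the first and then the second of these edges as the maximal tree. This gives
\[U(Q)\sim U\bigl(Q\cup\{(rs)^{\pm1}\}\bigr).\]
By repeating such steps, enlarge $Q$ to a set $Q_1\supset Q'$, and enlarge $Q'$ to a set $Q_2\supset Q_1$. The second sequence of steps also leads from $Q_1$ to $Q_2$. Hence $U(Q)\sim U(Q_1)\sim U(Q_2)\sim U(Q')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flexthm}]
The condition is necessary by Corollary \ref{invcor}. Suppose that $M(\Gamma)$ and $M(\Gamma')$ are commensurable. If they are trivial, then $\Gamma$ and $\Gamma'$ are commensurable, as at the end of Section \ref{invariant}.

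Otherwise, by Proposition \ref{spread} and Corollary \ref{invcor}, we may assume that both groups are given by graphs with a flat loop at every vertex. Pass to the covering graphs corresponding to the preimages of $M(\Gamma)\cap M(\Gamma')$. Flat loops lift to flat loops, so we may assume in addition that $M(\Gamma)=M(\Gamma')$. Proposition \ref{normal} gives $\Gamma\sim U(Q)$ and $\Gamma'\sim U(Q')$, where $Q$ and $Q'$ both generate this group. Lemma \ref{generators} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(\ref{m2})]
Both groups are flexible by Lemma \ref{bsneck}, and $M(BS(m,n))$ is generated by $\abs{n/m}$. Apply Theorem \ref{flexthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigidcor}]
One direction is Theorem \ref{main}(\ref{m1}). For the other, $BS(m,n)$ is commensurable with a group $BS(ka,kb)$, where $k\geq2$ and $a<b$ are coprime. Theorem \ref{flexthm} provides a chain of GBS groups from $BS(m,n)$ to $BS(ka^2,kb^2)$, and these two groups are incommensurable by \cite{CRKZ}. So there are consecutive terms $\Gamma,\Gamma'$ of which only the first is commensurable with $BS(m,n)$. A common finite index subgroup of $\Gamma$ and $BS(m,n)$ shares a model geometry with $\Gamma'$. It is not virtually isomorphic to $\Gamma'$, because virtually isomorphic torsion-free groups are commensurable.
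\end{proof}

\section{Cayley graphs}\label{cayley}

By Lemma \ref{bsneck}, the integer $k$ in $BS(ka,kb)$ measures the Euler characteristic per neck. To prove Theorem \ref{cayleythm} we use a complex with two possible locations for a neck, and we vary the proportion in which the two are used.

\begin{proof}[Proof of Theorem \ref{cayleythm}]
Put $j=abK$, and let $E$ be a positive integer to be chosen later. Let $B$ have vertices $c,u,w$, edges $\eps_1\colon c\to u$, $\eps_2\colon u\to w$, $\eps_3\colon w\to c$, and a loop at $c$. Set $\mu=\kappa=1$ on the loop, and use the following values on the other half-edges.
\[\begin{array}{c|cccccc}
&\eps_1&\ov\eps_1&\eps_2&\ov\eps_2&\eps_3&\ov\eps_3\\ \hline
\partial_0&c&u&u&w&w&c\\
\mu&1&a&1&1&b&1\\
\kappa&E&1&b&j&aK&E
\end{array}\]
Let $X=X(B,\mu,\kappa)$.

We build labeled graphs over $B$ having a single vertex $\hat c$ over $c$. This vertex has length $1$ and carries a flat loop. All edges at $\hat c$ have length $1$, and have label $1$ at $\hat c$. The rest of the graph consists of blocks of two kinds.

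\smallskip
\emph{Block I.} There is one vertex over $w$, of length $b$, and there are $j$ vertices over $u$, of length $1$. Each $u$--vertex has one edge to $\hat c$, with label $a$ at the $u$--vertex. It has one edge to the $w$--vertex, of length $b$, with label $b$ at the $u$--vertex and label $1$ at the $w$--vertex. The $w$--vertex has $j$ flat edges to $\hat c$.

\smallskip
\emph{Block II.} There is one vertex over $w$, of length $1$, and there are $K$ vertices over $u$, of length $a$. Each $u$--vertex has $a$ flat edges to $\hat c$. It has $b$ edges to the $w$--vertex, of length $a$, with label $1$ at the $u$--vertex and label $a$ at the $w$--vertex. The $w$--vertex has $aK$ edges to $\hat c$, with label $b$ at the $w$--vertex.

\smallskip
Let $A_{x,y}$ be the graph with $x$ blocks of the first kind and $y$ of the second, and suppose that
\begin{equation}\label{hub}
jx+aKy=E.
\end{equation}
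We check the hypotheses of Corollary \ref{criterion}. Condition (\ref{c1}) can be read off from the lengths and labels above. In both blocks the label sums over $\ov\eps_1,\eps_2,\ov\eps_2,\eps_3$ are $a,b,j,j$, as required, and the sums at $\hat c$ are correct by \eqref{hub}. The number $\gcd(\ell(v),\mu(\eps))$ can exceed $1$ in only two cases. It equals $b$ for $\eps_3$ in Block I, where there are $j$ half-edges. It equals $a$ for $\ov\eps_1$ in Block II, where there are $a$ half-edges.

So the group of $A_{x,y}$ acts freely and cocompactly on $X$. Since $\ell(\hat c)=1$, it acts simply transitively on the set $\Omega$ of all vertices lying on lines of type $c$.

The graph $A_{x,y}$ is necked. Its necks are the $u$--vertices of the blocks of the first kind and the $w$--vertices of the blocks of the second kind. They are unlooped and of type $b/a$, and every vertex of the split graph is joined to $\hat c$ by a path of length at most two. There are $jx+y$ necks. Counting edges and vertices gives
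\[-\chi(A_{x,y})=(2j-1)x+\bigl((2a+b-1)K-1\bigr)y.\]
The condition $-\chi(A_{x,y})=(k-1)(jx+y)$ of Lemma \ref{bsneck} is therefore
\begin{equation}\label{ratio}
\bigl((k-3)j+1\bigr)x=\bigl((2a+b-1)K-k\bigr)y.
\end{equation}

For $3\leq k\leq K$ both coefficients are positive, so \eqref{ratio} has a solution $(x_k,y_k)$ in positive integers. Let $E$ be a common multiple of the numbers $jx_k+aKy_k$, and rescale the solutions so that each satisfies \eqref{hub}. For every such $k$, a finite index subgroup of $BS(ka,kb)$ now acts on $X$ and is simply transitive on $\Omega$.

We conclude by the common orbit argument of \cite[\S8]{For}. Join two distinct points of $\Omega$ when their distance in the $1$--skeleton of $X$ is at most $R$. For large $R$ this locally finite graph is connected, because $\Omega$ is coarsely dense in $X$. Each of our groups acts on it simply transitively on vertices, so it is a Cayley graph for each of them.
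\end{proof}

\section{Further lattices in $\Aut(X_{m,n})$}\label{further}

Write $m=ka$ and $n=kb$ with $k=\gcd(m,n)$. For $X_{m,n}$ the graph $B$ is a single loop, so a morphism $A\to B$ amounts to a choice of direction on each edge of $A$.

We use the following criterion \cite[1.5--1.6]{BL}, in the form given in \cite[\S2]{For}. A subgroup $\Gamma<\Aut(X_{m,n})$ with finite cell stabilizers is a lattice if and only if $\sum_\sigma1/\abs{\Gamma_\sigma}<\infty$, where $\sigma$ runs over representatives of the orbits of cells. It is a uniform lattice if and only if there are finitely many such orbits.

\begin{proof}[Proof of Theorem \ref{latticethm}(\ref{l1})]
If $k=1$ then $\Aut(X_{m,n})$ is discrete \cite[\S4]{For}, so all of its lattices are uniform.

Let $k\geq2$, and let $C_0<C_1<\cdots$ be cyclic groups with $\abs{C_i}=k^i$. Take vertices $u_i,v_i$ for $i\geq0$, with groups $C_i\times\Z$. For each $i\geq0$ take one edge $u_{i+1}\to u_i$, one edge $v_i\to v_{i+1}$, and $k-1$ edges $v_i\to u_i$, all with group $C_i\times\Z$. Add $k$ edges $u_0\to v_0$ with group $C_0\times\Z$. On the finite factors the edge maps are the inclusions. On $\Z$ they are multiplication by $b$ at the initial vertex and by $a$ at the terminal vertex.

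At every vertex, the indices of the finite factors sum to $k$ over the outgoing edges, and also over the incoming edges. So Proposition \ref{action} applies, with $\tau_x$ the projection to $\Z$ and $o(e)=0$. The action is faithful because $C_0$ is trivial. For each $i$ there are a positive and bounded number of orbits of cells with stabilizers of order $k^i$, and there are no other orbits. Since $\sum_i k^{-i}<\infty$, we obtain a non-uniform lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{latticethm}(\ref{l2})]
Let $p$ be a prime dividing both $k$ and $ab$. By symmetry we may assume that $p\mid b$. Let
\[P=\langle\, x,y,z\mid y^p=z^p=[y,z]=[x,z]=1,\ xyx^{-1}=yz\,\rangle\cong(\Z/p)^2\rtimes\Z,\]
and let $\tau\colon P\to\Z$ be the projection. The element $x^p$ is central. The subgroups $\langle y,x^b\rangle$ and $\langle z,x^a\rangle$ are both isomorphic to $\Z/p\times\Z$, and they have indices $pb$ and $pa$. Define
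\[\Gamma=\bigl\langle\, P,\ t_1,\dots,t_{k/p}\ \big|\ t_iyt_i^{-1}=z,\ \ t_ix^bt_i^{-1}=x^a\,\bigr\rangle.\]
The maps $P/\langle y,x^b\rangle\to\Z/b$ and $P/\langle z,x^a\rangle\to\Z/a$ induced by $\tau$ have fibers of size $p$. By Proposition \ref{action}, $\Gamma$ acts cocompactly on $X_{m,n}$ with finite stabilizers. The kernel of the action lies in $\langle y\rangle\cap\langle z\rangle=1$, so $\Gamma$ is a uniform lattice.

Consider a finite quotient of $\Gamma$, and let $d$ be the order of the image of $x$. The images of $x^a$ and $x^b$ have the same order, so $\gcd(d,a)=\gcd(d,b)$. As $a$ and $b$ are coprime, $p$ does not divide $d$. Thus the image of $x$ is a power of the image of $x^p$, and it commutes with the image of $y$. So $z$ has trivial image. Hence the element $z$, which has order $p$, lies in every finite index subgroup of $\Gamma$.
\end{proof}

\section{Questions}\label{questions}

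The chains in Theorem \ref{main}(\ref{m2}) pass through auxiliary groups, which Theorem \ref{cayleythm} avoids only for equal ratios and $k\geq3$.

\begin{question}
Which pairs of Baumslag--Solitar groups have finite index subgroups with a common model geometry? Is this so for $BS(4,6)$ and $BS(6,9)$, or for $BS(4,6)$ and $BS(8,18)$?
\end{question}

Theorem \ref{flexthm} and Proposition \ref{coprime} together cover all non-solvable Baumslag--Solitar groups with $\abs m\neq\abs n$, but they leave a gap among general GBS groups.

\begin{question}
Is there an algorithm that decides whether $\Gamma\approx\Gamma'$, given labeled graphs for two GBS groups?
\end{question}

\begin{question}
For exactly which $(m,n)$ is every uniform lattice in $\Aut(X_{m,n})$ virtually torsion-free?
\end{question}

\end{document}
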